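\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand\cP{{\mathcal P}}
\newcommand\bP{{\mathbf P}}
\newcommand\bQ{{\mathbf Q}}
\newcommand\bB{{\mathbf B}}
\newcommand\E{{\mathbb E}}
\newcommand\hX{{\hat X}}
\newcommand\hY{{\hat Y}}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{remark}{Remark}

\title{A polynomial removal lemma for tensor powers of arbitrary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The $n$th tensor power $G^n$ of a graph $G$ has vertex set $V(G)^n$, and two vertices are adjacent if they are adjacent in every coordinate. Friedgut and Regev proved that a subset of $V(G)^n$ spanning a $\delta$ proportion of the edges can be made independent by deleting an $\varepsilon$ proportion of all vertices, where $1/\delta$ is a tower of height $O(\log(1/\varepsilon))$. In this paper, we show that for every finite graph $G$ one can take $\delta=\varepsilon^{C}$, with $C$ depending only on $G$. It follows that, for connected non-bipartite $G$, every independent set of $G^n$ is contained up to measure $\varepsilon$ in an independent set that depends on $\varepsilon^{-O(1)}$ coordinates.
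\end{abstract}

\section{Introduction}

Removal lemmas compare two ways of measuring how far a structure is from having a property. In the simplest case we are given a host graph and a set $U$ of its vertices. We then compare the number of edges inside $U$ with the least number $\ell(U)$ of vertices whose deletion makes $U$ independent.

In the Kneser graph $K(n,k)$, Balogh, Bollob\'as and Narayanan \cite{BBN} showed that $U$ spans at least $\ell(U)^2/(2\binom{2k}{k})$ edges. Gerbner, Methuku, Nagy, Patk\'os and Vizer \cite{GMNPV} built their stability theorems for vertex Tur\'an problems on this inequality. If $\ell(U)$ is large, then $U$ spans too many edges to avoid a given bipartite graph. If $\ell(U)$ is small, then the structure theory of independent sets applies. This scheme needs the number of edges to be at least a \textit{power} of $\ell(U)$. We prove such an inequality for tensor powers of graphs.

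\begin{defn}
A \textit{weighted graph} $G$ is a finite set $V$ with a symmetric probability measure $P$ on $V\times V$ whose marginal $\mu$ is positive. The \textit{edges} of $G^n$ are the pairs in the support of $P^n$. For $U\subseteq V^n$ let
\[
e(U)=P^n(U\times U),\qquad \ell(U)=\min\{\mu^n(U'): e(U\setminus U')=0\}.
\]
We call $G$ \textit{rational} if all values of $\mu$ are rational.
\end{defn}

Every ordinary graph without isolated vertices is a rational weighted graph, with $P$ uniform on the ordered pairs of adjacent vertices. If it is regular, then $e$ and $\ell$ are normalized counts. Clearly $e(U)\le 2\ell(U)$. In the other direction, the best published bound that we know of is the following.

\begin{theorem}[Friedgut, Regev \cite{FR}]\label{fr}
Let $G$ be a connected non-bipartite weighted graph. If $U\subseteq V^n$ and $\ell(U)>\varepsilon$, then $e(U)>1/\mathrm{Tower}(O_G(\log(1/\varepsilon)))$.
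\end{theorem}

Several other results are closely related to Theorem \ref{fr}.
\begin{itemize}
\item
If $P$ has full support, then reverse hypercontractivity \cite{MOS} gives polynomially many edges between any two large sets. For an ordinary graph this fails, as $G^n$ has large independent sets.
\item
Friedgut and Regev deduced a removal lemma for $K(n,k)$ with $k$ linear in $n$, and Lifshitz \cite{Li} extended it to larger matchings. Das and Tran \cite{DT} obtained strong bounds for families whose size is close to that of a star or a union of stars.
\item
The proof of Theorem \ref{fr} follows Fox's proof \cite{Fox} of the graph removal lemma. For the arithmetic triangle removal lemma in $\mathbb F_p^n$, Fox and Lov\'asz \cite{FL} replaced a tower of the same height by a polynomial.
\end{itemize}

Our main result replaces the tower in Theorem \ref{fr} by a polynomial for every graph.

\begin{theorem}\label{main}
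For every rational weighted graph $G$ there exists $C=C(G)\ge1$ such that $e(U)\ge \ell(U)^{C}$ holds for all $n$ and all $U\subseteq V^n$.
\end{theorem}

The motivation of \cite{FR} was to approximate independent sets by independent sets that depend on few coordinates. The number of coordinates obtained there is again a tower. Theorem \ref{main} makes it polynomial.

\begin{theorem}\label{junta}
For every connected non-bipartite rational weighted graph $G$ there exists $C'=C'(G)$ with the following property. If $0<\varepsilon\le1/2$ and $U\subseteq V^n$ satisfies $e(U)\le\varepsilon^{C'}$, then there is an independent set $U^*$ of $G^n$ that depends on at most $\varepsilon^{-C'}$ coordinates and satisfies $\mu^n(U\setminus U^*)\le\varepsilon$.
\end{theorem}

We also obtain the first step of the scheme of \cite{GMNPV} in tensor powers.

\begin{theorem}\label{turan}
For every simple graph $G$ of minimum degree at least $2$ there exists $c>0$ such that if $G^n[U]$ is $K_{s,s}$-free, then $\ell(U)\le 2s\,e^{-cn}$.
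\end{theorem}

We derive Theorem \ref{main} from a statement about couplings. It says that a distribution on edges whose endpoints are close to uniform can be rewired so that the edge itself is close to uniform. Here $D(\cdot\|\cdot)$ denotes relative entropy.

\begin{theorem}\label{entropy}
For every rational weighted graph $G$ there exists $C$ such that the following holds for all $n$. If $\pi$ is a probability measure on the edges of $G^n$ with marginals $\pi_1,\pi_2$, then there is a probability measure $\nu$ with the same marginals such that
\[
D(\nu\|P^n)\le C\big(D(\pi_1\|\mu^n)+D(\pi_2\|\mu^n)\big).
\]
\end{theorem}

The proof has three parts. First we show that in a counterexample almost all of the relative entropy comes from a set of \textit{frozen} coordinates, on which the two endpoints of a random edge nearly agree. Next we prove the theorem with an additional error term $o(n)$, by counting the zeros of a determinant. Finally we remove the error term. For this we pass to a random product graph in which a positive proportion of the coordinates is frozen, and place a nearly extremal example on the remaining coordinates.

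Several ingredients have a history. The optimal $\nu$ is an $I$-projection \cite{Cs}, also called a Schr\"odinger bridge. Convexity of entropy along bridges yields similar inequalities on positively curved manifolds \cite{Co}. Revealing one endpoint in each coordinate is a device from parallel repetition \cite{Raz}, and conditioning on random coordinates to weaken correlations appears in \cite{RT}. The determinant step is in the spirit of the rank bounds for Sperner capacity \cite{Bl,CFGLS}. The use of tensor powers and of a random substructure of small dimension was suggested by \cite{FL}.

\begin{remark}
The proof uses compactness and gives no explicit value of $C(G)$. Rationality is used to replace $G$ by a blow-up in which $\mu$ is uniform, so weighted graphs with irrational $\mu$ are covered by Theorem \ref{fr} but not by our results.
\end{remark}

\begin{question}
What is the best exponent in Theorem \ref{main} when $G$ is an odd cycle? Does the theorem remain true when $\mu$ is irrational?
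\end{question}

\section{Proofs}

We will use two results from the literature. The first is needed only for Theorem \ref{junta}.

\begin{theorem}[Dinur, Friedgut, Regev \cite{DFR}; see {\cite[Theorem 2.1]{FR}}]\label{dfr}
For every connected non-bipartite weighted graph there exists $c>0$ such that the following holds. If $0<\varepsilon\le1/2$ and $e(U)\le\varepsilon^c$, then there are sets $U_1,U_2\subseteq V^n$, depending on the same set of at most $\varepsilon^{-c}$ coordinates, with $\mu^n(U\setminus U_j)\le\varepsilon$ for $j=1,2$ and $P^n(U_1\times U_2)\le\varepsilon$.
\end{theorem}

\begin{theorem}[Little \cite{Lit}]\label{little}
Suppose that every edge of a connected graph lies in a perfect matching. Then any two edges lie on a cycle such that the vertices outside the cycle can be perfectly matched.
\end{theorem}

Logarithms are natural, $H$ is entropy, $I(\cdot\,;\cdot)$ is mutual information, and $\|\cdot\|$ is the maximum norm. When a law and a reference law are understood, $D(A)$ is the relative entropy between the two distributions of the random variable $A$, and $D(A|B)=D(A,B)-D(B)$. We freely use data processing, convexity and Pinsker's inequality, together with the following standard facts.
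\begin{itemize}
\item[(E1)]
If $A$ and $B'$ are conditionally independent given $B$ under the reference law, then $D(A|B,B')=D(A|B)+I(A;B'|B)$.
\item[(E2)]
We have $\E_\pi f\le D(\pi\|\nu)+\log\E_\nu e^f$.
\item[(E3)]
Suppose that under $\nu$, conditionally on some variable $B$, the variables $f_i$ are independent with mean $0$ and $|f_i|\le c_i(B)$. Then $|\E_\pi\sum f_i|^2\le 2D(\pi\|\nu)\,\E_\pi\sum c_i^2$. This follows from (E2) and Hoeffding's lemma.
\item[(E4)]
If two random strings $A,B$ of length $m$ over a fixed alphabet differ in $o(m)$ places in expectation, then $H(A|B)=o(m)$. This is Fano's inequality.
\end{itemize}

Until the end of the proof of Theorem \ref{entropy} we work in the following setting. Let $k\ge2$, and let $\cP$ be a finite set of doubly stochastic $k\times k$ matrices. We assume that each of them is \textit{connected}, that is, its support is a connected bipartite graph between rows and columns. Implicit constants may depend on $\cP$, but never on $n$. For $P_1,\dots,P_n\in\cP$, the reference law of $(X,Y)\in[k]^n\times[k]^n$ is
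\[
\bP(x,y)=k^{-n}\prod_{i=1}^nP_i(x_i,y_i).
\]
We write $X_R=(X_i)_{i\in R}$ and $X_{-i}=X_{[n]\setminus\{i\}}$. A \textit{rectangle} is a probability measure $\nu(x,y)=a(x)b(y)\bP(x,y)$ with $a,b>0$. Its parameters are
\begin{gather*}
S=D(X,Y),\qquad K=D(X)+D(Y),\\
\Xi=\sum_i\big(I(Y_i;Y_{-i}|X)+I(X_i;X_{-i}|Y)\big).
\end{gather*}
All three are additive under products of rectangles.

If $\pi$ is supported on edges and has the same marginals as the rectangle $\nu$, then $\E_\pi\log(a(X)b(Y))=S$, and so $D(\pi\|\bP)=S+D(\pi\|\nu)\ge S$. Conversely, every law $\pi$ with the same support as $\bP$ has the marginals of some rectangle. Indeed, the minimizer of $D(\cdot\|\bP)$ with these marginals is positive on every edge, and Lagrange multipliers give it the required form. Applying this to $(1-\theta)\pi+\theta\bP$ and letting $\theta\to0$, we get the following.
\begin{itemize}
\item[(R)]
If all rectangles for $\bP$ satisfy $S\le CK+c$, then every law on the edges has the same marginals as some law satisfying $D(X,Y)\le C(D(X)+D(Y))+c$.
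\end{itemize}
Our aim is therefore to prove that $S=O(K)$ for rectangles.

\bigskip

A \textit{$\tau$-partition} is a random partition $[n]=R\cup I\cup R'$, independent of $(X,Y)$, in which the coordinates choose their parts independently with probabilities $\frac{1-\tau}2,\tau,\frac{1-\tau}2$. Let $W$ consist of the partition, $Y_R$ and $X_{R'}$. For a rectangle $\nu$, the conditional law $\nu_W$ of $(X_I,Y_I)$ given $W$ is a rectangle on the coordinates in $I$.

\begin{lemma}\label{restrict}
For $0<\tau\le1/3$ we have $\E K(\nu_W)=O(K)$, $\E\,\Xi(\nu_W)=O(K)$,
\[
\E S(\nu_W)=\tau S+O(K)\quad\text{and}\quad H(Y_I|X_I,W)=\tau H(Y|X)+O(K).
\]
\end{lemma}

\begin{proof}
For every fixed $A\subseteq[n]$, the vectors $X$ and $Y$ are conditionally independent given $(Y_A,X_{A^c})$, under both $\nu$ and $\bP$. Hence
\begin{equation}\label{hybrid}
D(Y_A,X_{A^c})=K+D(Y_A|X)+D(X_{A^c}|Y)-S.
\end{equation}
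Let $A$ contain each coordinate independently with probability $t$, and put $f(t)=\E D(Y_A|X)$ and $g(t)=\E D(X_{A^c}|Y)$. By (E1), the derivative $f'(t)=\sum_i\E D(Y_i|X,Y_{A\setminus\{i\}})$ is non-decreasing. So $f$ is convex and $f(t)\le tS$. In the same way $g$ is convex and $g(t)\le(1-t)S$. Therefore the average of \eqref{hybrid} lies in $[0,K]$, and $f(t)\ge tS-K$, $g(t)\ge(1-t)S-K$. By convexity, $f'$ and $-g'$ are both $S+O(K)$ on $[1/3,2/3]$.

Let $t_\pm=(1\pm\tau)/2$. The averages of \eqref{hybrid} at $t_-$ and $t_+$ bound $D(X_I|W)$ and $D(Y_I|W)$ respectively, so both are at most $K$. By conditional independence, $D(Y_I|X_I,W)=f(t_+)-f(t_-)=\tau S+O(K)$, and
\[
\E\,\Xi(\nu_W)=\tau\big(f'(t_+)-f'(t_-)+g'(t_+)-g'(t_-)\big)=O(K).
\]
Finally, $D(Y_I|X_I,W)+H(Y_I|X_I,W)=-\tau\sum_i\E\log P_i(X_i,Y_i)$, which equals $\tau(D(Y|X)+H(Y|X))$.
\end{proof}

For a rectangle $\nu$, let $p_i(\cdot|X)$ be the law of $Y_i$ given $X$, and let $p'_i(\cdot|Y)$ be the law of $X_i$ given $Y$. We abbreviate $p_i=p_i(Y_i|X)$ and $p'_i=p'_i(X_i|Y)$. The next lemma shows that these two numbers are usually close.

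\begin{lemma}\label{holder}
Let $0\le\delta\le1/2$, and define
\[
u_i=\log\Big(\delta+\frac{(1-\delta)p_i}{P_i(X_i,Y_i)}\Big),\qquad
u'_i=\log\Big(\delta+\frac{(1-\delta)p'_i}{P_i(X_i,Y_i)}\Big).
\]
If $\pi$ is a law on the edges with the same marginals as $\nu$, then
\[
\sum_i\E_\pi(p_i-p'_i)^2=O\Big(6D(\pi\|\nu)+2S-\sum_i\E_\pi(u_i+u'_i)\Big).
\]
\end{lemma}

\begin{proof}
Let $(X,Y)$ have law $\nu$, let $A$ be an independent uniformly random subset of $[n]$, and write $w=(Y_A,X_{A^c})$. Each of the three ratios
\[
\frac{k^{-n}}{\nu(w)},\qquad
\frac{\prod_{i\notin A}P_i(X_i,Y_i)e^{u_i}}{\nu(Y_{A^c}|X,Y_A)},\qquad
\frac{\prod_{i\in A}P_i(X_i,Y_i)e^{u'_i}}{\nu(X_A|Y,X_{A^c})}
\]
has expectation at most $1$, since the numerators are probability distributions in $w$, $Y_{A^c}$ and $X_A$ respectively. By conditional independence given $w$, the product of the denominators is $\nu(X,Y)$. By H\"older's inequality, the cube root of the product of the ratios has expectation at most $1$. Averaging over $A$ first, we get
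\[
\E_\nu\Big[(a(X)b(Y))^{-1/3}\prod_ie^{(u_i+u'_i)/6}\cosh\frac{u_i-u'_i}6\Big]\le1.
\]
Now (E2) yields
\[
\sum_i\E_\pi\log\cosh\frac{u_i-u'_i}6\le D(\pi\|\nu)+\frac S3-\frac16\sum_i\E_\pi(u_i+u'_i).
\]
This suffices, because $(1-\delta)|p_i-p'_i|\le\min\{1,|u_i-u'_i|\}$.
\end{proof}

Next we study a single coordinate. A \textit{block} of a connected doubly stochastic matrix $P$ is a connected doubly stochastic matrix $B$ obtained from a submatrix of $P$ by multiplying its rows and columns by positive numbers. Each submatrix gives at most one block, by the uniqueness of the minimizer above. The matrix $P$ is itself a block, and the other blocks are called \textit{proper}. We extend blocks by zeros to $k\times k$ matrices. We call $P$ \textit{generic} if $B(x,y)\ne P(x,y)$ whenever $B$ is a proper block and $P(x,y)>0$.

\begin{lemma}\label{generic}
Every connected doubly stochastic matrix is a convex combination of finitely many generic ones that have rational entries and the same support.
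\end{lemma}

\begin{proof}
The doubly stochastic matrices with a given connected support $E$ form the relative interior of a rational polytope. It is enough to show that the generic ones form an open dense subset of it. For positive weights $w$ on $E$, let $P_w$ be the doubly stochastic scaling of $w$. This is the minimizer of $\sum P\log(P/w)$, and it is analytic in $w$ by the implicit function theorem.

Fix the rows and columns of a proper block $B$ and an edge $xy$ in its support. The available choices depend only on $E$. The difference $P(x,y)-B(x,y)$ is an analytic function of $P$, so we only have to show that it does not vanish identically. If it did, then $P_w(x,y)$ would not depend on $w(e)$ for any edge $e$ outside the block. By Birkhoff's theorem and Theorem \ref{little}, there is a cycle through $e$ and $xy$, of length $2r$ say, together with a perfect matching of the remaining vertices. Give weight $1$ to all these edges except $e$, and let the weights of all further edges tend to $0$. In the limit, $P_w$ alternates on the cycle between values $u$ and $1-u$ with $(u/(1-u))^r=w(e)$. So $P_w(x,y)$ does depend on $w(e)$.
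\end{proof}

For a rectangle $\lambda$ on one coordinate with matrix $P$, let $\lambda(x)$ and $\lambda(y)$ denote its marginals, and put
\[
\Phi(\lambda)=\sum_{x,y}\lambda(x,y)\big(\lambda(y|x)-\lambda(x|y)\big)^2 .
\]

\begin{lemma}\label{one}
For every $\gamma>0$ there exists $c>0$ such that the following holds. If $\Phi(\lambda)\le c\lambda(x)$, then $\|\lambda(\cdot|x)-B(x,\cdot)\|\le\gamma$ for some block $B$ that has $x$ among its rows. Moreover, either $B$ is proper or $\|\lambda(\cdot|x)-P(x,\cdot)\|^2=O(\Phi(\lambda))$.
\end{lemma}

\begin{proof}
Take a sequence with $\Phi(\lambda)/\lambda(x)\to0$. We may assume that the entries of $\lambda/\lambda(x)$ converge in $[0,\infty]$. Consider the component of $x$ in the graph of edges with a positive limit. If one end of such an edge has mass $(1+o(1))\lambda(x)$, then so does the other, as the corresponding term of $\Phi$ is $o(\lambda(x))$. Hence the limit is doubly stochastic on this component. By connectivity, the suitably normalized factors $a,b$ converge to positive limits on it. So the limit is a block $B$, which proves the first statement.

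If $B=P$, then $\lambda\to P/k$. Let $\rho$ be the largest deviation of a marginal of $\lambda$ from $1/k$. By connectivity, near $P/k$ we have $\rho^2=O(\Phi(\lambda))$, and the oscillations of $\log a$ and $\log b$ are $O(\|\lambda-P/k\|)$. Therefore
\[
\|\lambda-P/k\|^2\le\sum_{x,y}(\lambda-P/k)(x,y)\log(a(x)b(y))=O(\rho\,\|\lambda-P/k\|),
\]
which proves the second statement.
\end{proof}

Suppose that all matrices in $\cP$ are generic. Then we fix $\gamma_0>0$ such that all the differences $|B(x,y)-P(x,y)|$ in the definition of genericity are at least $5\gamma_0$. The set of coordinates \textit{frozen} at $X$ is
\[
J=J(X)=\{i: |p_i(y|X)-P_i(X_i,y)|\ge3\gamma_0\text{ for all $y$ with }P_i(X_i,y)>0\}.
\]
We define $J'=J'(Y)$ in the same way from $p'_i$. Let $d_i(X)$ be the relative entropy of $p_i(\cdot|X)$ with respect to $P_i(X_i,\cdot)$. It is within constant factors of $\|p_i(\cdot|X)-P_i(X_i,\cdot)\|^2$.

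\begin{lemma}\label{structure}
Every rectangle has the following properties, and also those obtained by exchanging $X$ and $Y$.
\begin{itemize}
\item[(i)] $S-K-\Xi\le\sum_i\E d_i(X)\le S$.
\item[(ii)] For every $\gamma>0$, the expected number of $i$ for which $p_i(\cdot|X)$ is not within $\gamma$ of a row of a block of $P_i$ is $O_\gamma(K+\Xi)$.
\item[(iii)] If the matrices are generic, then $\E|J|=O(S)$, and both $\E\sum_{i\notin J}d_i(X)$ and $\E|J\triangle J'|$ are $O(K+\Xi)$. More generally, every law $\pi$ on the edges with the same marginals satisfies
\begin{equation}\label{mismatch}
\E_\pi|J\triangle J'|=O\Big(K+\Xi+\sum_i\E_\pi(p_i-p'_i)^2\Big).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
The chain rule and (E1) give $\sum D(Y_i|X)\le D(Y|X)\le\sum D(Y_i|X,Y_{-i})$, which implies (i). Lemma \ref{holder} with $\delta=0$ and $\pi=\nu$ then gives
\begin{equation}\label{flat}
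\sum_i\E(p_i-p'_i)^2=O(K+\Xi).
\end{equation}
Let $\lambda_i$ be the law of $(X_i,Y_i)$ given $(X_{-i},Y_{-i})$. It is a rectangle on one coordinate. By Pinsker's inequality, $\sum_i\E\|p_i(\cdot|X)-\lambda_i(\cdot|X_i)\|^2\le\Xi$, and the same holds on the other side. Together with \eqref{flat} this gives $\sum_i\E\Phi(\lambda_i)=O(K+\Xi)$. Since $\E[\Phi(\lambda_i)/\lambda_i(X_i)]=k\,\E\Phi(\lambda_i)$, the quantities
\[
z_i=\Phi(\lambda_i)/\lambda_i(X_i)+\|p_i(\cdot|X)-\lambda_i(\cdot|X_i)\|^2
\]
satisfy $\sum_i\E z_i=O(K+\Xi)$. By Lemma \ref{one}, each coordinate counted in (ii) has $z_i=\Omega_\gamma(1)$. This proves (ii).

For (iii), note that $d_i(X)=\Omega(1)$ for $i\in J$, so $\E|J|=O(S)$. If $i\notin J$, then $d_i(X)=O(z_i)$, as we see by applying Lemma \ref{one} with $\gamma=\gamma_0$. Indeed, if its hypothesis fails or if it gives a proper block, then $z_i=\Omega(1)$, and otherwise its second statement applies. Finally, if $i\in J\setminus J'$, then either $|p_i-p'_i|\ge2\gamma_0$ or $\|p'_i(\cdot|Y)-P_i(\cdot,Y_i)\|\ge\gamma_0$. The number of $i\notin J'$ of the latter kind is a function of $Y$, and we have just shown that its expectation is $O(K+\Xi)$. By symmetry we get \eqref{mismatch}, and for $\pi=\nu$ we combine it with \eqref{flat}.
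\end{proof}

The next lemma says that $J$ and $J'$ still nearly agree on $I$ if the edges are rewired without changing $W$.

\begin{lemma}\label{robust}
Suppose that the matrices are generic. For all $M,\eta>0$ there exist $0<\tau\le1/3$ and $\kappa>0$ such that the following holds. Let $\nu$ be a rectangle with $K+\Xi\le\kappa S$, and let $\bar\nu$ be the joint law of $(X,Y)$ and a $\tau$-partition. Let $\pi$ be another joint law such that $(X,W)$ and $(Y,W)$ are each distributed as under $\bar\nu$, and $D(\pi\|\bar\nu)\le M\tau S$. Then $\E_\pi|I\cap(J\triangle J')|\le\eta\tau S$.
\end{lemma}

\begin{proof}
Let $0<\delta\le1/2$, let $u_i$ be as in Lemma \ref{holder}, and put $r=(1-\tau)/2$. The sum $\sum_{i\in R}u_i$ is a function of $(X,W)$. By the concavity of the logarithm and Lemma \ref{structure}(i),
\[
\frac1r\,\E_\pi\sum_{i\in R}u_i=\sum_i\E_\nu u_i\ge(1-\delta)\sum_i\E d_i(X)\ge(1-\delta-\kappa)S.
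\]
We have $u_i^2=O_\delta(d_i(X))$, and so $\E_\pi\sum u_i^2=O_\delta(S)$. Applying (E3) to $f_i=(\mathbf 1_{i\in R}/r-1)u_i$, conditionally on $(X,Y)$, we obtain
\[
\sum_i\E_\pi u_i\ge\big(1-\delta-\kappa-O_\delta(\sqrt{M\tau})\big)S.
\]
The same holds for $u'_i$. Thus Lemma \ref{holder} and \eqref{mismatch} give $\E_\pi|J\triangle J'|\le\theta S$, where $\theta=O(\delta+\kappa+M\tau)+O_\delta(\sqrt{M\tau})$.

For any $\Lambda>0$, the exponential of $\Lambda|I\cap(J\triangle J')|-\tau e^\Lambda|J\triangle J'|$ has expectation at most $1$ under $\bar\nu$. So by (E2),
\[
\E_\pi|I\cap(J\triangle J')|\le\frac{M+e^\Lambda\theta}{\Lambda}\,\tau S.
\]
Take $\Lambda=(M+1)/\eta$. Then choose $\delta$, and after it $\tau$ and $\kappa$, so that $\theta\le e^{-\Lambda}$.
\end{proof}

\bigskip

We now come to the algebraic part of the argument. For a rational function $\Delta$ and $\zeta\in\mathbb C\cup\{\infty\}$, let $\ord_\zeta\Delta$ be the order of vanishing of $\Delta$ at $\zeta$.

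\begin{lemma}\label{minor}
Fix a finite set of $k\times k$ matrices over $\mathbb C[z]$ that are invertible at $z=0$. For every $\beta>0$ there exists $\delta>0$ such that the following holds for all $Q_1,\dots,Q_n$ from this set. If $N\ge e^{-\delta n}k^n$ and $\Delta$ is a non-zero $N\times N$ minor of $Q_1\otimes\dots\otimes Q_n$, then $\ord_0\Delta\le\beta nN$.
\end{lemma}

\begin{proof}
Let $\mathcal Z$ consist of $\infty$ and all roots of the determinants of the given matrices. Then $0\notin\mathcal Z$, and $\sum_{\zeta\in\mathcal Z}\ord_\zeta\det Q_i=0$ for every $i$.

Fix $\zeta\in\mathcal Z$, and let $t=z-\zeta$, or $t=1/z$ if $\zeta=\infty$. The Smith normal form gives $Q_i=A_i\,\mathrm{diag}(t^{s_i(1)},\dots,t^{s_i(k)})\,A'_i$, where $A_i,A'_i$ are regular and invertible at $\zeta$. The integers $s_i(x)$ are bounded, and $\sum_xs_i(x)=\ord_\zeta\det Q_i$. By the Cauchy--Binet formula, $\ord_\zeta\Delta$ is at least the sum of the $N$ smallest of the $k^n$ numbers $\sum_is_i(x_i)$, $x\in[k]^n$. Applying (E3) to the uniform distribution on the corresponding $N$ points, we get
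\[
\ord_\zeta\Delta\ge N\Big(\frac1k\sum_i\ord_\zeta\det Q_i-O(\sqrt\delta\,n)\Big).
\]
The orders of $\Delta$ at all points sum to zero, and they are non-negative at finite points. Therefore $\ord_0\Delta\le-\sum_{\zeta\in\mathcal Z}\ord_\zeta\Delta=O(\sqrt\delta\,nN)$.
\end{proof}

\begin{lemma}\label{weak}
Let $P_1=\dots=P_n=P$ be any connected doubly stochastic matrix. For every $\eta>0$ there exists $C_0\ge1$, independent of $n$, such that every rectangle satisfies $S\le C_0K+\eta n$.
\end{lemma}

\begin{proof}
We always have $S=O(n)$, so it is enough to find $\kappa>0$ such that $K\le\kappa n$ implies $S\le\eta n$. By passing to a power of the rectangle $\nu$, we may assume that $n$ is large.

Let $E$ be the support of $P$. For each perfect matching $M\subseteq E$ we choose integer costs $c_M$ on $E$ with two properties. They vanish on $M$ and are positive elsewhere, and distinct matchings covering the same vertices have distinct total costs. To get such costs, give the $j$th edge cost $2^j$, add $2^{|E|+1}$ off $M$, and subtract a suitable constant in each row. Let $Q_M(z)$ have entries $z^{c_M(x,y)}$ on $E$ and zeros elsewhere. Then $Q_M(0)$ is a permutation matrix. Let $\beta>0$ be small, and take $\delta$ from Lemma \ref{minor}.

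Fix a small $z_0\in(0,1)$, and let $P_M$ be the doubly stochastic scaling of $Q_M(z_0)$. For a sequence $\mathbf M=(M_1,\dots,M_n)$ of perfect matchings, let $\nu_{\mathbf M}$ be the rectangle for the matrices $P_{M_1},\dots,P_{M_n}$ that has the same marginals as $\nu$. Put $c(x,y)=\sum_ic_{M_i}(x_i,y_i)$. A block $B$ of $P_M$ minimizes $\log(1/z_0)\sum c_MB+\sum B\log B$ among the doubly stochastic matrices supported on its edges. So it tends to a single perfect matching as $z_0\to0$, and the entropies of its rows tend to $0$. Apply Lemma \ref{restrict} to $\nu_{\mathbf M}$ with $\tau=1/3$, and then apply subadditivity of entropy and Lemma \ref{structure}(ii) to the conditioned rectangles. If first $z_0$ and then $\kappa$ are chosen small enough, we obtain
\begin{equation}\label{cold}
H(Y|X)\le\beta\delta n/6\qquad\text{under every }\nu_{\mathbf M}.
\end{equation}

\begin{claim}
Under $\nu_{\mathbf M}$, the expected number of $i$ with $(X_i,Y_i)\notin M_i$ is at most $2\beta n$.
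\end{claim}

\begin{proof}[Proof of Claim]
Otherwise $c(X,Y)>\beta n$ with probability at least $\beta$. Call an edge $(x,y)$ \textit{heavy} if $\nu_{\mathbf M}(y|x)\ge e^{-\delta n/3}$. By \eqref{cold} and Markov's inequality, the heavy edges of cost more than $\beta n$ have total mass at least $\beta/2$. Take a maximal matching of such edges, and let $N_0$ be its size. Its vertices cover all these edges, so on one of the two sides they have mass at least $\beta/4$. Hence $K\ge(\beta/4)\log(k^n/N_0)-\log2$, and $N_0\ge e^{-\delta n/3}k^n$ if $\kappa$ is small.

Each $x$ lies in at most $e^{\delta n/3}$ heavy edges. By Tur\'an's theorem, the matching contains edges $(x^1,y^1),\dots,(x^N,y^N)$ with $N\ge N_0/(2e^{\delta n/3}+1)\ge e^{-\delta n}k^n$ such that $(x^j,y^l)$ is not heavy for any $j\ne l$. Among all perfect matchings of these $2N$ vertices, this one is the unique maximizer of $\prod\nu_{\mathbf M}(y|x)$. On edges, $\nu_{\mathbf M}(y|x)$ is $z_0^{c(x,y)}$ times a function of $x$ times a function of $y$. So this matching is also the unique one of minimum total cost. Thus the corresponding minor of $Q_{M_1}\otimes\dots\otimes Q_{M_n}$ is non-zero, and its order at $0$ is $\sum_jc(x^j,y^j)>\beta nN$. This contradicts Lemma \ref{minor}.
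\end{proof}

By Birkhoff's theorem we can choose $M_1,\dots,M_n$ independently at random, each with mean $P$. Then we choose $(X,Y)$ according to $\nu_{\mathbf M}$. The resulting law $\pi$ has the same marginals as $\nu$, so $S\le D(\pi\|\bP)$. Define $Y^*$ by $(X_i,Y^*_i)\in M_i$. As $X$ is independent of $\mathbf M$, we have $D(Y^*|X)=0$. By the claim, $Y$ and $Y^*$ differ in at most $2\beta n$ places in expectation. Now $D(Y|X)=-H(Y|X)-\sum_i\E\log P(X_i,Y_i)$, so Fano's inequality gives $D(Y|X)=O(\beta\log(1/\beta)n)$. Hence $S\le\kappa n+O(\beta\log(1/\beta)n)\le\eta n$, provided $\beta$ and $\kappa$ are small.
\end{proof}

Our last lemma provides a symmetric graph through which we will reduce the dimension. The sides of a bipartite graph are called left and right, and automorphisms are required to preserve them.

\begin{lemma}\label{cover}
If the matrices in $\cP$ are rational, then there is a finite connected regular edge-transitive bipartite graph $\Gamma$ with the following property. For every $P\in\cP$ there is a random map $\varphi:V(\Gamma)\to[k]$ such that
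\begin{itemize}
\item[(i)] the image of each fixed edge has law $P/k$;
\item[(ii)] for each value of $\varphi$ and each vertex $v$, the image of a uniformly random neighbour of $v$ has law $P(\varphi(v),\cdot)$ if $v$ is on the left, and $P(\cdot,\varphi(v))$ if $v$ is on the right.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $d$ such that every $P\in\cP$ is the average of $d$ permutation matrices. Let $\Sigma$ be the set of all tuples $\sigma=(\sigma_l)_{l\in\mathbb Z_d}$ of permutations of $[k]$. In the group $\mathrm{Sym}(k)^\Sigma$, let $s_l$ be the element whose coordinate at $\sigma$ is $\sigma_l$. Take two copies of this group, and join $g$ on the left to $s_lg$ on the right for every $l$. Right multiplications are automorphisms, and they act transitively on the edges with a given $l$. Rotating all tuples induces an automorphism that takes $s_l$ to $s_{l+1}$. So the graph is edge-transitive, and we let $\Gamma$ be one of its components. If $P$ is the average of a tuple, let $\sigma$ be a uniformly random rotation of that tuple, let $x\in[k]$ be uniformly random, and put $\varphi(g)=g_\sigma(x)$. Both properties follow from $\varphi(s_lg)=\sigma_l(\varphi(g))$.
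\end{proof}

\bigskip

\begin{proof}[Proof of Theorem \ref{entropy}]
We begin with three reductions. First, regard the support of $P$ as a bipartite graph, and condition on the component used in each coordinate. This information is determined by either endpoint. By the chain rule it is enough to treat products of the components, each of which is connected and has rational marginals. Second, split each vertex of a component into copies of equal mass, so that all marginals become uniform on a common set $[k]$. We lift $\pi$ by choosing copies uniformly and independently. This does not change the relative entropies of its marginals, and projecting $\nu$ back does not increase relative entropy. Third, by Lemma \ref{generic}, the reference law is now a mixture of products of matrices from a finite set $\cP$ of generic rational matrices. If we have a suitable $\nu$ for each of these products, then their mixture is suitable by convexity.

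By (R), it remains to prove $S=O(K)$ for rectangles over this $\cP$. Suppose that there is a sequence of rectangles with $S>0$ and $K=o(S)$. By Lemma \ref{restrict} with $\tau=1/3$, we can replace each of them by a suitable $\nu_W$ and assume $K+\Xi=o(S)$. By Lemma \ref{structure}, $\E|J|$ and $\E|J'|$ are at most $C_1S$ for some $C_1=C_1(\cP)$. After replacing each rectangle by a high power, we may also assume that $S\to\infty$ and that $\E|J|^2$ and $\E|J'|^2$ are at most $2C_1^2S^2$.

\bigskip

\textsc{Step I}: the parameters.

\smallskip

Let $\Gamma$ be given by Lemma \ref{cover}. On $\Gamma^r$ we use the uniform distribution on edges as the reference law. By Lemma \ref{weak}, there exists $C_0\ge1$ such that
\[
F:=\sup_{r\ge1}\ \sup_{\rho}\frac{S(\rho)-C_0K(\rho)}r\le\frac1{4C_1},
\]
where $\rho$ runs over the rectangles on $\Gamma^r$. Note that $F\ge0$, and that $C_0$ depends only on $\cP$. Let $\sigma>0$ be sufficiently small in terms of $\cP$. If $L$ is large enough, then for every $0\le r\le L$ there is a rectangle $\rho_r$ on $\Gamma^r$ with $S(\rho_r)-C_0K(\rho_r)\ge Fr-\sigma^2L$. Indeed, we can multiply copies of one nearly optimal rectangle and use the reference law on the remaining coordinates. Fix $L$ and these rectangles.

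Let $m$ be a multiple of $L$, and split $[m]$ into groups of size $L$. For $T\subseteq[m]$, let $\rho_T$ be the product rectangle on $\Gamma^T$ that uses $\rho_r$ in each group containing $r$ elements of $T$. Then
\begin{equation}\label{near}
S(\rho_T)-C_0K(\rho_T)\ge F|T|-\sigma^2m.
\end{equation}
Write the density of $\rho_T$ as $\alpha_T(x)\beta_T(y)$, where both factors are products over the groups and are regarded as functions on $\Gamma^m$. There is a constant $C_2\ge1$, independent of $m$, such that
\begin{equation}\label{lip}
|\log\beta_T-\log\beta_{T'}|\le C_2|T\triangle T'|.
\end{equation}
Take $\tau$ from Lemma \ref{robust} with $M=3C_2/\sigma$ and $\eta=1/(4C_2)$, and choose $m=(1+o(1))\tau S/\sigma$. From now on, $o(\cdot)$ refers to our sequence with all these constants fixed. The constants in $O(\cdot)$ still depend only on $\cP$.

\bigskip

\textsc{Step II}: a random copy of $\Gamma^m$.

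\smallskip

We define a new reference law $\bQ$ by choosing the following objects independently:
\begin{itemize}
\item a $\tau$-partition, and a uniformly random edge $(\hX,\hY)$ of $\Gamma^m$;
\item for each $i\in I$, a uniformly random $h(i)\in[m]$ and a map $\varphi_i$ given by Lemma \ref{cover} for $P_i$;
\item for each $i\notin I$, a pair $(X_i,Y_i)$ with law $P_i/k$;
\item a uniformly random $\omega\in\mathrm{Aut}(\Gamma)^m$, acting coordinatewise.
\end{itemize}
For $i\in I$ we put $X_i=\varphi_i(\hX_{h(i)})$ and $Y_i=\varphi_i(\hY_{h(i)})$. By Lemma \ref{cover}(i), the pair $(X,Y)$ has law $\bP$, independently of the partition and of $h$. Let $Z$ consist of $W$, $h$ and the maps $\varphi_i$. Under $\bQ$, given $Z$, the four variables $(\hX,\hY)$, $X_R$, $Y_{R'}$ and $\omega$ are independent, and the first is a uniformly random edge.

Put $T=[m]\setminus h(I\cap J)$ and $T'=[m]\setminus h(I\cap J')$. These sets are determined by $(X,Z)$ and $(Y,Z)$ respectively, and $|T\triangle T'|\le|I\cap(J\triangle J')|$. Let $\bB$ be the law whose density with respect to $\bQ$ is
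\begin{equation}\label{density}
a(X)b(Y)\,\alpha_T(\omega\hX)\beta_T(\omega\hY).
\end{equation}
By edge-transitivity, averaging \eqref{density} over $\omega$ leaves $a(X)b(Y)$. So $\bB$ is a probability measure, under which $(X,Y)$ has law $\nu$ independently of the partition and of $h$. Unless indicated otherwise, expectations now refer to $\bB$, and relative entropies compare $\bB$ with $\bQ$. By Lemma \ref{structure},
\begin{equation}\label{sizes}
\E|T|\ge m-C_1\tau S,\qquad\E|T\triangle T'|=o(S).
\end{equation}

\begin{claim}\label{c1}
We have $D(\hX,\hY|Z)\ge(1-O(\sigma))\tau S-o(S)$ and $D(\hX|Z)+D(\hY|Z)\le O(\sigma)\tau S+o(S)$.
\end{claim}

\begin{proof}[Proof of Claim]
Given $W$, the density of $(\hX,\hY,Z)$ is a function of $(X_I,Y_I)$. So Lemma \ref{restrict} gives
\[
D(\hX,\hY|Z)\le D(\hX,\hY,Z|W)=D(X_I,Y_I|W)=\tau S+o(S).
\]
Let $J^*$ be the set of those $i\in I\cap J$ for which no other element of $I\cap J$ has the same value of $h$. By Lemma \ref{cover}(ii), the product $\prod_{i\in J^*}p_i/P_i(X_i,Y_i)$ has mean $1$ under $\bQ$, given $(\hX,X,Z)$. Under both laws, $X$ and $\hY$ are independent given $(\hX,Z)$. Hence (E2) gives
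\begin{align*}
D(\hY|\hX,Z)=D(\hY|\hX,X,Z)&\ge\E\sum_{i\in J^*}\log\frac{p_i}{P_i(X_i,Y_i)}\\
&\ge\tau\,\E\Big[\Big(1-\frac{\tau|J|}m\Big)\sum_{i\in J}d_i(X)\Big].
\end{align*}
By Lemma \ref{structure} we have $\E\sum_{i\in J}d_i(X)=S-o(S)$. Since $d_i(X)=O(1)$ and $\E|J|^2=O(S^2)$, the right-hand side is at least $(1-O(\sigma))\tau S-o(S)$. The same bound holds for $D(\hX|\hY,Z)$, and the claim follows by the chain rule.
\end{proof}

\begin{claim}\label{c2}
We have $D(\omega|\hX,\hY,Z)\ge\E S(\rho_T)-o(S)$ and $D(\omega|\hX,Z)+D(\omega|\hY,Z)\le\E K(\rho_T)+o(S)$.
\end{claim}

\begin{proof}[Proof of Claim]
By edge-transitivity, $D(\omega|\hX,\hY,Z,T)=\E S(\rho_T)$. By (E1), dropping $T$ from the condition costs at most $H(T|\hX,\hY,Z)$. The sets $T$ and $T'$ are independent given $(\hX,\hY,Z)$, so this is at most $H(T|T')$, which is $o(S)$ by \eqref{sizes} and (E4). This proves the first statement.

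Let $\nu^\circ$ be obtained from $\nu$ by resampling $Y_i$ from $P_i(X_i,\cdot)$ independently for all $i\notin J(X)$. By the chain rule and Lemma \ref{structure}(iii),
\[
D(\nu\|\nu^\circ)\le\E\sum_{i\notin J}d_i(X)+\Xi=o(S).
\]
Define $\bB^\circ$ by replacing $a(X)b(Y)$ in \eqref{density} with the density of $\nu^\circ$ with respect to $\bP$. Then $D(\bB\|\bB^\circ)=D(\nu\|\nu^\circ)=o(S)$. The density of $\nu^\circ$ is a function of $(X,Y_J)$. So under $\bB^\circ$, given $(\hX,X,Z)$, the vertex $\hY_T$ is a uniformly random neighbour of $\hX_T$. It follows that the conditional density of $\omega$ is $\psi_T(\omega\hX)$, where $\psi_T$ is the density of the left marginal of $\rho_T$. Therefore
\[
D(\omega|\hX,Z)\le D(\omega|\hX,X,Z)\le D(\bB\|\bB^\circ)+\E\log\psi_T(\omega\hX).
\]
Under $\bB^\circ$, given $(\hX,X,Z)$, the variable $\log\psi_T(\omega\hX)$ is a sum of $m/L$ independent bounded terms. Its mean is the relative entropy $K_1(\rho_T)$ of the left marginal of $\rho_T$. By (E3) we conclude that $D(\omega|\hX,Z)\le\E K_1(\rho_T)+o(S)$.

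For the right side, let $\omega'$ be generated like $\omega$, but with $T'$ in place of $T$. The same argument gives $D(\omega'|\hY,Z)\le\E K_2(\rho_{T'})+o(S)$, where $K_2=K-K_1$. We can couple $\omega$ and $\omega'$ so that they agree on every group on which $T$ and $T'$ agree. By \eqref{sizes} and (E4), replacing $\omega'$ by $\omega$ and $T'$ by $T$ changes both sides by $o(S)$.
\end{proof}

\bigskip

\textsc{Step III}: rewiring.

\smallskip

For each of the three variables $A=\hX$, $\hY$ and $(\hX,\hY)$, the chain rule gives
\[
D(A|Z,\omega)=D(A|Z)+D(\omega|A,Z)-D(\omega|Z).
\]
We combine this with Claims \ref{c1} and \ref{c2}, with \eqref{near} and \eqref{sizes}, and with $(2C_0-1)D(\omega|Z)\ge0$. As $FC_1\le1/4$ and $\sigma$ is small, far enough along the sequence we have
\begin{align*}
D(\hX,\hY|Z,\omega)&-C_0\big(D(\hX|Z,\omega)+D(\hY|Z,\omega)\big)\\
&\ge(1-O(\sigma))\tau S+F(m-C_1\tau S)-\sigma^2m-o(S)\\
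&\ge Fm+\tau S/2.
\end{align*}
On the other hand, every rectangle on $\Gamma^m$ satisfies $S(\rho)-C_0K(\rho)\le Fm$. So by (R), for each value of $(Z,\omega)$ we can change the conditional law of the edge $(\hX,\hY)$, keeping both of its marginals, in such a way that $D(\hX,\hY|Z,\omega)$ decreases by at least $\tau S/2$.

Define a law $\pi$ as follows. Choose $(Z,\omega)$ as under $\bB$, and choose $(\hX,\hY)$ from the new conditional law. Then independently choose $X_R$ from its law under $\bB$ given $(\hX,Z,\omega)$, and $Y_{R'}$ from its law under $\bB$ given $(\hY,Z,\omega)$. Each of the tuples $(\hX,X,Z,\omega)$ and $(\hY,Y,Z,\omega)$ has the same distribution under $\pi$ as under $\bB$. By (E1), the choices of $X_R$ and $Y_{R'}$ contribute no more to $D(\pi\|\bQ)$ than they do to $D(\bB\|\bQ)$. Hence
\[
D(\pi\|\bQ)\le D(\bB\|\bQ)-\tau S/2.
\]
By \eqref{lip}, the logarithm of \eqref{density} is within $C_2|T\triangle T'|$ of
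\[
\log\big(a(X)\alpha_T(\omega\hX)\big)+\log\big(b(Y)\beta_{T'}(\omega\hY)\big),
\]
and this sum has the same expectation under $\pi$ and $\bB$. Using \eqref{sizes}, we obtain
\begin{equation}\label{final}
0\le D(\pi\|\bB)\le-\tau S/2+C_2\,\E_\pi|T\triangle T'|+o(S).
\end{equation}
In particular $D(\pi\|\bB)\le2C_2m\le M\tau S$. By data processing, the law of $(X,Y)$ and the partition under $\pi$ satisfies the assumptions of Lemma \ref{robust}. That lemma gives $C_2\,\E_\pi|T\triangle T'|\le\tau S/4$, which contradicts \eqref{final}.
\end{proof}

\bigskip

It remains to deduce the combinatorial statements. As in \cite{FR}, we first pass to a maximal fractional matching.

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $\ell(U)>0$. Consider the symmetric non-negative weights $w$ on the edges in $U\times U$ that satisfy $\sum_yw(x,y)\le\mu^n(x)$ for all $x$. Choose one whose total weight $t$ is maximal. The vertices at which equality holds have measure at most $t$, and by maximality they cover every edge in $U\times U$. Hence $t\ge\ell(U)$.

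Both marginals of $\pi=w/t$ have density at most $1/t$ with respect to $\mu^n$. Theorem \ref{entropy} gives a law $\nu$ with the same marginals and $D(\nu\|P^n)\le2C\log(1/t)$. As $\nu$ is supported on $U\times U$, we have $D(\nu\|P^n)\ge\log(1/e(U))$. Thus $e(U)\ge t^{2C}\ge\ell(U)^{2C}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{junta}]
Let $C$ and $c$ be given by Theorems \ref{main} and \ref{dfr}, and put $C'=3cC$. Apply Theorem \ref{dfr} with $\varepsilon^{3C}$ in place of $\varepsilon$. The set $U_0=U_1\cap U_2$ depends on at most $\varepsilon^{-C'}$ coordinates and satisfies $e(U_0)\le\varepsilon^{3C}$. Applying Theorem \ref{main} on these coordinates, we find an independent set $U^*\subseteq U_0$ that depends only on them, with $\mu^n(U_0\setminus U^*)\le\varepsilon^3$. So $\mu^n(U\setminus U^*)\le3\varepsilon^3\le\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{turan}]
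Let $(X,Y)$ have law $P^n$, and condition on the first $\lfloor n/2\rfloor$ coordinates of $Y$ and the remaining coordinates of $X$. The possible values of $X$ and of $Y$ then form the two sides of a complete bipartite subgraph of $G^n$. Each value has conditional probability at most $2^{-\lfloor n/2\rfloor}$, because all degrees in $G$ are at least $2$. The set $U$ has fewer than $s$ vertices on one of the two sides, so $e(U)\le s2^{-\lfloor n/2\rfloor}$. By Theorem \ref{main}, $\ell(U)\le2s\,2^{-n/(2C)}$.
\end{proof}

\end{document}
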